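\documentclass[11pt, reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{bbm}
\usepackage{enumitem}
\usepackage[margin=1.23in]{geometry}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{abstract}
Iosevich, Langowski, Mirek and Szarek proved mean, pointwise and maximal ergodic theorems for averages over the sets
\[
\mathbf S_c^3(\la):=\{n\in\Z^3:\lfloor|n_1|^c\rfloor+\lfloor|n_2|^c\rfloor+\lfloor|n_3|^c\rfloor=\la\}.
\]
Their result covers $1<c<\frac{11}{10}$ and $p>\frac{11-4c}{11-7c}$, and all $p>1$ when the radii are lacunary. We give a short proof, which works in the larger range $1<c<\frac65$ and $p>\frac{6-3c}{6-4c}$ and includes the lacunary case. Its only arithmetic input is one application of van der Corput's second derivative test. It uses no division into major and minor arcs, no Fourier decay of a surface measure, and no variational inequalities.
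\end{abstract}

\title[Ergodic theorems for arithmetic spheres]{A short proof of the ergodic theorems\\ for arithmetic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For $c>1$ and $\la\in\Z_+$ consider the arithmetic sphere
\[
\mathbf S_c^3(\la):=\{n\in\Z^3:\lfloor|n_1|^c\rfloor+\lfloor|n_2|^c\rfloor+\lfloor|n_3|^c\rfloor=\la\},
\]
and let $r_c(\la)$ be its cardinality. When $c=2$ this is the set of lattice points on a Euclidean sphere. Averages over such lattice points are well understood in dimensions $d\ge5$. Magyar \cite{Ma} bounded the maximal function over a dyadic block of radii, Magyar, Stein and Wainger \cite{MSW} obtained the sharp range $p>\frac d{d-2}$ for the full maximal function, and Magyar \cite{Ma2} proved the associated ergodic theorems. Congruence obstructions prevent a lacunary theorem from holding for all $p>1$, see \cite{CH, H}.

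Iosevich, Langowski, Mirek and Szarek \cite{ILMS} discovered that for $c$ slightly larger than $1$ there are ergodic theorems already in dimension three, and that the lacunary theorem then holds for all $p>1$. The purpose of this note is to reprove their main result, \cite[Theorem 1.5]{ILMS}, by a simpler method. The original proof, which is the only one we know of, has three parts. Here is what happens to each of them.

\begin{enumerate}[label*={\arabic*}.]
\item {\bf Lattice points.} In \cite{ILMS} the integer parts are handled by truncated Fourier expansions with explicit remainders, and $r_c(\la)$ is evaluated with a power saving. We place the indicator of the unit cube between two fixed smooth functions. No rate is needed, and no exponential sum below involves an integer part.

\item {\bf Maximal estimates.} In \cite{ILMS} the kernel is divided into a minor arc part and a major arc part. The latter is compared with averages over the nonsmooth surface $|x_1|^c+|x_2|^c+|x_3|^c=1$, whose Fourier decay is the hardest estimate of that paper. We majorize the sphere by a shell, and write the shell as an integral of tensor products of one-dimensional kernels. One bound then covers the whole range of integration.

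\item {\bf Pointwise convergence.} In \cite{ILMS} this is derived from $r$-variational estimates, which again depend on the Fourier decay. We show directly that the averages of a coboundary tend to zero.
\end{enumerate}

\subsection{Lattice points in $\Z^3$}
We first need to know the size of the spheres.

\begin{thm}\label{thm:count}
If $c\in(1,6/5)$, then
\[
r_c(\la)=(\kappa+o(1))\la^{3/c-1}\quad\text{as}\quad\la\to\infty,
\qquad\text{where}\qquad
\kappa:=\frac{8\Gamma(1+1/c)^3}{\Gamma(3/c)}.
\]
\end{thm}

For $c<9/8$ this is contained in \cite[Corollary 1.3]{ILMS}, which also gives an error term. Our proof of Theorem \ref{thm:count} is independent of that result.

\subsection{Ergodic theorems and maximal estimates}
By a measure-preserving system $(X,\nu,T)$ we mean a $\sigma$-finite measure space together with three commuting invertible measure-preserving maps $T_1,T_2,T_3$. Put $T^n:=T_1^{n_1}T_2^{n_2}T_3^{n_3}$. By Theorem \ref{thm:count} there is a least $\la(c)\in\Z_+$ with $r_c(\la)>0$ for all $\la\ge\la(c)$. For these $\la$ let
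\[
A_\la f(x):=\frac1{r_c(\la)}\sum_{n\in\mathbf S_c^3(\la)}f(T^nx).
\]
The restriction $\la\ge\la(c)$ is understood whenever averages appear. A set $\mathbb D\subset\Z_+$ is called $\la_0$-lacunary, where $\la_0>1$, if all ratios of its consecutive elements are at least $\la_0$.

\begin{thm}\label{thm:erg}
Let $c\in(1,6/5)$ and $\frac{6-3c}{6-4c}<p<\infty$. For every measure-preserving system $(X,\nu,T)$ and every $f\in L^p(X)$ the following statements are true.
\begin{itemize}
\item[(i)] (Mean ergodic theorem). $\lim_{\la\to\infty}A_\la f$ exists in $L^p(X)$.
\item[(ii)] (Pointwise ergodic theorem). $\lim_{\la\to\infty}A_\la f(x)$ exists for almost every $x\in X$.
\item[(iii)] (Maximal ergodic theorem). One has
\begin{equation}\label{eq:max}
\big\|\sup_\la|A_\la f|\big\|_{L^p(X)}\lesssim_{c,p}\|f\|_{L^p(X)},
\end{equation}
and here $p=\infty$ is allowed as well.
\end{itemize}
If $\la$ runs only through a $\la_0$-lacunary set, then (i), (ii) and (iii) hold for all $p\in(1,\infty)$, with a constant in \eqref{eq:max} depending on $c$, $p$ and $\la_0$.
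\end{thm}

Theorem \ref{thm:erg} contains \cite[Theorem 1.5]{ILMS}, because for $1<c<11/10$ we have
\[
\frac{6-3c}{6-4c}<\frac{27}{16}<\frac74<\frac{11-4c}{11-7c}.
\]
As usual, (iii) is obtained by transference from the convolution operators
\[
M_\la f:=r_c(\la)^{-1}\ind_{\mathbf S_c^3(\la)}*f,\qquad f:\Z^3\to\C.
\]

\begin{thm}\label{thm:max}
Let $c\in(1,6/5)$.
\begin{itemize}
\item[(i)] (All radii). For $\frac{6-3c}{6-4c}<p\le\infty$ we have
\[
\big\|\sup_\la|M_\la f|\big\|_{\ell^p(\Z^3)}\lesssim_{c,p}\|f\|_{\ell^p(\Z^3)}.
\]
\item[(ii)] (Lacunary radii). For $1<p\le\infty$ and every $\la_0$-lacunary set $\mathbb D$ we have
\[
\big\|\sup_{\la\in\mathbb D}|M_\la f|\big\|_{\ell^p(\Z^3)}\lesssim_{c,p,\la_0}\|f\|_{\ell^p(\Z^3)}.
\]
\end{itemize}
\end{thm}

The other results of \cite{ILMS}, on regularly varying functions, continuous averages and discrepancy, are neither used nor reproved here.

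The devices that we combine are known. Writing a discrete sphere as an integral of product kernels, so that Minkowski's inequality disposes of the supremum over a dyadic block, is Magyar's idea \cite{Ma}. In \cite{ILMS} it is applied on the minor arc, together with van der Corput's test, and our Lemma \ref{lem:exp} is a variant of \cite[Lemma 4.3]{ILMS}. The work closest in spirit to ours is that of Lyall, Magyar, Newman and Woolfitt \cite{LMNW}. They proved the $\ell^2$ case of \cite{MSW} from single scale estimates and almost orthogonality, without the continuous spherical maximal theorem. Lemma \ref{lem:scales} is a discrete form of a standard way of combining scales at a logarithmic cost, compare \cite[Appendix B]{BRS}. Its use for lacunary radii follows the Euclidean pattern, see \cite{DR} and \cite[Section 2]{KLM}. Approximation from above and below is borrowed from the proof of Weyl's criterion \cite{W}, and the reduction to coboundaries goes back to F.~Riesz.

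\subsection{Structure of the paper}
Section \ref{sec:not} fixes notation and states the classical results that we quote. In Section \ref{sec:count} we estimate one exponential sum, expand smoothed spheres in terms of it, and deduce Theorem \ref{thm:count}. Theorem \ref{thm:max} is proved in Section \ref{sec:max}, and Theorem \ref{thm:erg} in Section \ref{sec:erg}.

\subsection{Open problems}
Two questions raised in \cite[Section 1.5]{ILMS} can now be narrowed.
\begin{enumerate}[label*={\arabic*}.]
\item What is the sharp range of $p$ in Theorem \ref{thm:max}(i)? By Theorem \ref{thm:count} we have $\sup_\la M_\la\ind_{\{0\}}(x)\simeq|x|^{c-3}$ for large $|x|$, so the condition $p>\frac3{3-c}$ is necessary. Thus the maximal inequality cannot hold in the whole range $p>3/2$ proposed in the arXiv version of \cite{ILMS}. Both $\frac3{3-c}$ and $\frac{6-3c}{6-4c}$ tend to $3/2$ as $c\to1$, but we do not know what happens between them.
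\item What is true in higher dimensions? Remark \ref{rem:d} covers each $c\in(1,2)$ in all sufficiently large dimensions. Our argument says nothing about $c>2$.
\end{enumerate}

\section{Notation}\label{sec:not}

\subsection{Basic notation}
We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$, and $A\simeq B$ if $A\lesssim B\lesssim A$. Constants may always depend on $c$ and $p$. The exponent conjugate to $p$ is $p'$, and $e_1,e_2,e_3$ is the standard basis of $\R^3$. We put
\[
e(z):=e^{2\pi iz},\qquad \br u:=2+|u|,\qquad |x|_c^c:=|x_1|^c+|x_2|^c+|x_3|^c,\qquad \mathbf e:=(1,1,1).
\]

From now on $c\in(1,6/5)$ is fixed, and
\[
\alpha:=\frac1c-\frac12\in\Big(\frac13,\frac12\Big),\qquad \delta:=\frac12\min\{\alpha,3\alpha-1\}>0.
\]
The numbers $6/5$ and $\frac{6-3c}{6-4c}$ enter only through the two facts
\begin{equation}\label{eq:int}
\int_\R\br u^{\delta-3\alpha}\,du<\infty,\qquad\qquad p>\frac{6-3c}{6-4c}\iff p'<6\alpha.
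\end{equation}

The letter $N$ always denotes an element of $\LL:=\{2,4,8,\ldots\}$, and we attach to it
\[
R:=N^{1/c},\qquad B_N:=[-R,R]^3\cap\Z^3.
\]
\emph{Whenever $\la$ and $N$ occur together, $N$ is determined by $N/2\le\la<N$.} Then $\mathbf S_c^3(\la)\subseteq B_N$, since $\lfloor|n_j|^c\rfloor\le\la$ implies $|n_j|^c<\la+1\le N$.

\subsection{Kernels and the Fourier transform}
A kernel is a finitely supported complex function on $\Z$ or $\Z^3$. For a kernel $K$, and for an integrable function $\Phi$ on $\R$ or $\R^3$, let
\[
\wh K(\xi):=\sum_nK(n)e(-n\cdot\xi),\qquad \wh\Phi(\xi):=\int\Phi(x)e(-x\cdot\xi)\,dx.
\]
We abbreviate the $\ell^p$ norm to $\|\cdot\|_p$ and write $\|\wh K\|_\infty:=\sup_\xi|\wh K(\xi)|$. For a kernel on $\Z^3$ we set
\[
\|\nabla K\|_1:=\sum_{j=1}^3\|K-K(\cdot-e_j)\|_1,\qquad K(T)f(x):=\sum_{n\in\Z^3}K(n)f(T^nx).
\]

\subsection{Classical results}
Besides basic Fourier analysis, the Hardy--Littlewood maximal inequality and the Calder\'on--Zygmund decomposition on $\Z^3$, we use the following three theorems.

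\smallskip\noindent{\bf Van der Corput's test} \cite[Chapter 1, Theorem 2.7]{KN}. Let $a<b$ be integers, let $\eta>0$, and let $F\in C^2([a,b])$ be real with $|F''|\ge\eta$. Then
\begin{equation}\label{eq:vdc}
\Big|\sum_{m=a}^be(F(m))\Big|\le\big(|F'(b)-F'(a)|+2\big)\big(4\eta^{-1/2}+3\big).
\end{equation}

\smallskip\noindent{\bf Marcinkiewicz interpolation} \cite[Theorem 1.3.2]{G}. Let $1\le p_0<p_1\le\infty$, $0<\theta<1$ and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$. A sublinear operator of weak types $(p_0,p_0)$ and $(p_1,p_1)$, with constants $C_0$ and $C_1$, has $L^p$ norm $O_{p_0,p_1,\theta}(C_0^{1-\theta}C_1^\theta)$.

\smallskip\noindent{\bf Calder\'on transference} \cite{Cal, CW}. Let $1\le p<\infty$ and let $(K_i)$ be a countable family of kernels on $\Z^3$ such that $\|\sup_i|K_i*f|\|_p\le C\|f\|_p$ for all $f\in\ell^p(\Z^3)$. Then $\|\sup_i|K_i(T)f|\|_{L^p(X)}\le C\|f\|_{L^p(X)}$ in every measure-preserving system. In particular, by Plancherel's theorem,
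\begin{equation}\label{eq:L2}
\|K(T)f\|_{L^2(X)}\le\|\wh K\|_\infty\|f\|_{L^2(X)}.
\end{equation}

\section{Proof of Theorem \ref{thm:count}. Asymptotic formula for $r_c(\la)$}\label{sec:count}

\subsection{The exponential sum estimate}
For $u\in\R$ define kernels on $\Z$ and $\Z^3$ by
\begin{align*}
v_{N,u}(m)&:=R^{-1}\ind_{[-R,R]}(m)\,e(u|m|^c/N),\\
V_{N,u}(n)&:=\prod_{j=1}^3v_{N,u}(n_j)=R^{-3}\ind_{B_N}(n)\,e(u|n|_c^c/N).
\end{align*}

\begin{lem}\label{lem:exp}
For all $N\in\LL$ and $u\in\R$ we have
\begin{equation}\label{eq:v}
\|\wh v_{N,u}\|_\infty\lesssim\br u^{-\alpha}\br{u/N}.
\end{equation}
If $|u|\le N$, then
\begin{equation}\label{eq:V}
\|V_{N,u}\|_1\lesssim1,\qquad\|\nabla V_{N,u}\|_1\lesssim\br u/R,\qquad\|\wh V_{N,u}\|_\infty\lesssim\br u^{-3\alpha}.
\end{equation}
\end{lem}

\begin{proof}
Clearly $\|v_{N,u}\|_1\le3$, which gives \eqref{eq:v} for $|u|\le1$. For $|u|\ge1$ we claim that
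\begin{equation}\label{eq:v2}
\|\wh v_{N,u}\|_\infty\lesssim|u|^{-1/2}+|u|^{1/2}R^{-1}.
\end{equation}
This implies \eqref{eq:v}, because $\alpha<1/2$ and $|u|^{1/2}R^{-1}=|u|^{-\alpha}(|u|/N)^{1/c}$.

If $R<2$ or $|u|>R^2$, the right-hand side of \eqref{eq:v2} is at least $1/2$ and there is nothing to prove. Otherwise let $F(x):=u(x/R)^c\pm\xi x$. On $[1,\lfloor R\rfloor]$ we have $|F''|\ge c(c-1)|u|R^{-2}$, since $c<2$, while $F'$ varies by at most $c|u|/R$. Applying \eqref{eq:vdc} to the positive and to the negative $m$, we get
\[
R\,|\wh v_{N,u}(\xi)|\lesssim1+(|u|/R+1)\,R|u|^{-1/2}\lesssim|u|^{1/2}+R|u|^{-1/2},
\]
which is \eqref{eq:v2}.

If both $m$ and $m-1$ lie in $[-R,R]$, then $|v_{N,u}(m)-v_{N,u}(m-1)|\le2\pi c|u|R^{-2}$. Adding the two jumps of size $1/R$ at the ends gives $\|v_{N,u}-v_{N,u}(\cdot-1)\|_1\lesssim\br u/R$. The three bounds in \eqref{eq:V} now follow by taking products.
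\end{proof}

\subsection{Smoothed spheres}
For a bounded compactly supported $\Phi:\R^3\to\R$ let
\[
W_\la^\Phi(n):=\frac N{R^3}\ind_{B_N}(n)\sum_{\substack{m\in\Z^3\\m_1+m_2+m_3=\la}}\Phi\big(|n_1|^c-m_1,|n_2|^c-m_2,|n_3|^c-m_3\big).
\]
This kernel is linear and monotone in $\Phi$. For $\Phi=\ind_{[0,1)^3}$ only the term with $m_j=\lfloor|n_j|^c\rfloor$ can be nonzero, and we obtain the kernel
\[
W_\la:=NR^{-3}\ind_{\mathbf S_c^3(\la)}.
\]
For $k\in\Z^3$ put $V_{N,u}^k(n):=\prod_{j=1}^3v_{N,u+k_jN}(n_j)$, so that $V^0_{N,u}=V_{N,u}$.

\begin{lem}\label{lem:W}
Let $\Phi\in C_c^\infty(\R^3)$. Then
\begin{equation}\label{eq:W}
W_\la^\Phi=\sum_{k\in\Z^3}\int_{-N/2}^{N/2}\wh\Phi\big(k+\tfrac uN\mathbf e\big)\,e(-\la u/N)\,V_{N,u}^k\,du,
\end{equation}
and the terms with $k\ne0$ satisfy
\begin{equation}\label{eq:k}
\sum_{k\ne0}\int_{-N/2}^{N/2}\big|\wh\Phi\big(k+\tfrac uN\mathbf e\big)\big|\,\|\wh V^k_{N,u}\|_\infty\,du\lesssim_\Phi N^{-\delta}.
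\end{equation}
Moreover, as $\la\to\infty$,
\begin{equation}\label{eq:mass}
\sum_{n\in\Z^3}W_\la^\Phi(n)=\kappa\,(\la/N)^{3/c-1}\int_{\R^3}\Phi+o(1).
\end{equation}
\end{lem}

\begin{proof}
For $y\in\R^3$ and $t\in\R$, Poisson summation gives
\[
\sum_{m\in\Z^3}\Phi(y-m)\,e\big(t(m_1+m_2+m_3)\big)=\sum_{k\in\Z^3}\wh\Phi(k+t\mathbf e)\,e\big((k+t\mathbf e)\cdot y\big).
\]
Take $y_j=|n_j|^c$, multiply by $e(-\la t)$ and integrate over $|t|\le1/2$. After the substitution $t=u/N$ this is \eqref{eq:W}.

Let $k\ne0$ and $|u|\le N/2$. If $k_j\ne0$, then $|u+k_jN|\ge N/2\ge|u|$. Hence by \eqref{eq:v} each of the three factors of $\wh V_{N,u}^k$ is $O(|k|\br u^{-\alpha})$, and at least one of them is $O(|k|N^{-\alpha})$. As $\delta<\alpha$, it follows that
\[
\|\wh V_{N,u}^k\|_\infty\lesssim|k|^3N^{-\alpha}\br u^{-2\alpha}\lesssim|k|^3N^{-\delta}\br u^{\delta-3\alpha}.
\]
Now \eqref{eq:k} is a consequence of \eqref{eq:int} and the rapid decay of $\wh\Phi$.

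To prove \eqref{eq:mass} we sum \eqref{eq:W} over $n$. By \eqref{eq:k} the terms with $k\neq 0$ contribute $o(1)$. For fixed $u$ the number $\wh V_{N,u}(0)$ is a Riemann sum, and
\[
\wh V_{N,u}(0)=R^{-3}\sum_{n\in B_N}e(u|n/R|_c^c)\xrightarrow[N\to\infty]{}I(u):=\int_{[-1,1]^3}e(u|x|_c^c)\,dx.
\]
By \eqref{eq:V} and dominated convergence, $I$ is integrable, and the functions
\[
u\mapsto\ind_{[-N/2,N/2]}(u)\,\wh\Phi\big(\tfrac uN\mathbf e\big)\,\wh V_{N,u}(0)
\]
converge to $\wh\Phi(0)I$ in $L^1(\R)$. Therefore
\[
\sum_{n\in\Z^3}W_\la^\Phi(n)=h(\la/N)\int_{\R^3}\Phi+o(1),\qquad\text{where}\qquad h(s):=\int_\R I(u)e(-su)\,du.
\]
By Fourier inversion, $h$ is the continuous density of the image of Lebesgue measure on $[-1,1]^3$ under $x\mapsto|x|_c^c$. For $0<s<1$ the ball $\{|x|_c^c\le s\}$ lies inside this cube and has volume $8\Gamma(1+1/c)^3s^{3/c}/\Gamma(1+3/c)$. Differentiating, we find that $h(s)=\kappa s^{3/c-1}$ on $(0,1)$.
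\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Given $\eps>0$, choose $\Phi^\pm\in C_c^\infty(\R^3)$ with
\begin{equation}\label{eq:sand}
\Phi^-\le\ind_{[0,1)^3}\le\Phi^+,\qquad\int_{\R^3}(\Phi^+-\Phi^-)\le\eps.
\end{equation}
Then $W_\la^{\Phi^-}\le W_\la\le W_\la^{\Phi^+}$. We sum over $n$ and apply \eqref{eq:mass}. Since $\eps$ is arbitrary, we obtain
\[
NR^{-3}r_c(\la)=\kappa(\la/N)^{3/c-1}+o(1).
\]
This is the assertion, because $R^3/N=N^{3/c-1}$ and $N\simeq\la$.
\end{proof}

In particular $r_c(\la)\simeq R^3/N$ for all $\la\ge\la(c)$, and so
\begin{equation}\label{eq:AW}
|M_\la f|\simeq|W_\la*f|,\qquad|A_\la f|\simeq|W_\la(T)f|.
\end{equation}

\section{Proof of Theorem \ref{thm:max}. Maximal estimates on $\ell^p(\Z^3)$}\label{sec:max}

\subsection{Combining the scales}
Both parts of the theorem will follow from one general lemma.

\begin{lem}\label{lem:scales}
Let $a,C>0$ and $L\ge2$. For each $N\in\LL$ let $K_N$ be a kernel supported in $B_N$ such that
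\begin{equation}\label{eq:hyp}
\|K_N\|_1\le C,\qquad\|\nabla K_N\|_1\le CL^2/R,\qquad\|\wh K_N\|_\infty\le CL^{-a}.
\end{equation}
Then for $1<p\le2$ the operator $\mathcal Kf:=\sup_{N\in\LL}|K_N*f|$ satisfies
\[
\|\mathcal Kf\|_p\lesssim_{a,C}L^{-2a/p'}(\log L)\|f\|_p.
\]
\end{lem}

\begin{proof}
By interpolation with $\theta=2/p'$, it suffices to treat $p=2$ and to prove a weak type $(1,1)$ inequality with constant $O(\log L)$. Recall that $R=N^{1/c}$ runs through a geometric progression.

\smallskip\noindent{\bf Step 1.} We begin with $p=2$. Write
\[
K_N=\wh K_N(0)\frac{\ind_{B_N}}{\#B_N}+D_N.
\]
The first term contributes $O(L^{-a})$ times the Hardy--Littlewood maximal function. The kernels $D_N$ are supported in $B_N$, have sum zero, and satisfy \eqref{eq:hyp} with a larger constant. Since $|1-e(-\xi_j)||\wh D_N(\xi)|\le\|\nabla D_N\|_1$, for nonzero $\xi\in[-1/2,1/2]^3$ we have
\[
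|\wh D_N(\xi)|\lesssim\min\Big\{R|\xi|,\ L^{-a},\ \frac{L^2}{R|\xi|}\Big\}.
\]
We use the middle bound for the $O(\log L)$ values of $N$ with $L^{-a}\le R|\xi|\le L^{2+a}$. The remaining values give two geometric series, so $\sum_N|\wh D_N(\xi)|\lesssim L^{-a}\log L$. By Plancherel's theorem,
\[
\big\|\sup_N|D_N*f|\big\|_2\le\Big(\sum_N\|D_N*f\|_2^2\Big)^{1/2}\lesssim L^{-a}(\log L)\|f\|_2.
\]

\smallskip\noindent{\bf Step 2.} Let $f\in\ell^1(\Z^3)$, and let $f=g+\sum_Qb_Q$ be its Calder\'on--Zygmund decomposition at height $\tau>0$. Thus the $Q$ are disjoint dyadic cubes, $b_Q$ is supported in $Q$ and has sum zero, and
\[
\|g\|_2^2\lesssim\tau\|f\|_1,\qquad\sum_Q\|b_Q\|_1\lesssim\|f\|_1,\qquad\sum_Q\#Q\le\|f\|_1/\tau.
\]
Since $L^{-a}\log L\lesssim1$, Step 1 gives $\#\{\mathcal Kg>\tau/2\}\lesssim\|f\|_1/\tau$. The union $E$ of the tripled cubes $3Q$ also has $O(\|f\|_1/\tau)$ elements.

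Let $Q$ have side length $s$. If $R\le s$, then $K_N*b_Q$ vanishes outside $E$. If $R>s$, we use the cancellation of $b_Q$ and the bound $\|K_N(\cdot-y)-K_N(\cdot-y')\|_1\le s\|\nabla K_N\|_1$ for $y,y'\in Q$. This gives
\[
\sum_{x\notin E}\mathcal Kb_Q(x)\le\sum_{N:\,R>s}\|K_N*b_Q\|_1\lesssim\sum_{N:\,R>s}\min\{1,L^2s/R\}\|b_Q\|_1\lesssim(\log L)\|b_Q\|_1.
\]
Summing over $Q$ and applying Chebyshev's inequality, we conclude that
\[
\#\{\mathcal Kf>\tau\}\lesssim(\log L)\|f\|_1/\tau.\qedhere
\]
\end{proof}

\subsection{From spheres to shells}
Theorem \ref{thm:max} is trivial for $p=\infty$, and $\frac{6-3c}{6-4c}<2$. By interpolation and positivity we may therefore assume that $p\le2$ and $f\ge0$.

Fix a Schwartz function $\phi\ge\ind_{[0,3]}$ on $\R$ with $\wh\phi$ supported in $[-1,1]$. A large multiple of $|\wh\psi|^2$ will do, where $\psi\ge0$ is a nonzero smooth function supported in $[-1/20,1/20]$. For $2\le L\le N$ define the smooth shell
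\[
\Sigma_{\la,L}(n):=LR^{-3}\ind_{B_N}(n)\,\phi\big(L(|n|_c^c-\la)/N\big)\ge0.
\]
Fourier inversion gives
\begin{equation}\label{eq:shell}
\Sigma_{\la,L}=\int_{-L}^L\wh\phi(u/L)\,e(-\la u/N)\,V_{N,u}\,du.
\end{equation}
Every $n\in\mathbf S_c^3(\la)$ satisfies $0\le|n|_c^c-\la<3$. Hence $W_\la\le\Sigma_{\la,N}$, and by \eqref{eq:AW},
\begin{equation}\label{eq:dom}
M_\la f\lesssim\Sigma_{\la,N}*f.
\end{equation}

\subsection{All radii}
From \eqref{eq:dom} and \eqref{eq:shell} we obtain the pointwise bound
\[
\sup_\la M_\la f\lesssim\int_\R\ \sup_{N\ge|u|}|V_{N,u}*f|\,du.
\]
Fix $u$, and let $K_N:=V_{N,u}$ if $N\ge|u|$ and $K_N:=0$ otherwise. By \eqref{eq:V}, Lemma \ref{lem:scales} applies with $L=\br u$ and $a=3\alpha$. Minkowski's inequality now yields
\[
\big\|\sup_\la M_\la f\big\|_p\lesssim\|f\|_p\int_\R\br u^{-6\alpha/p'}\log\br u\,du.
\]
The integral is finite when $p'<6\alpha$. In view of \eqref{eq:int}, this proves part (i).

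\subsection{Lacunary radii}
After splitting $\mathbb D$ into $O_{\la_0}(1)$ subsets, we may assume that each interval $[N/2,N)$ contains at most one of its elements. Put $H_{\la,2}:=\Sigma_{\la,2}$, and $H_{\la,L}:=\Sigma_{\la,L}-\Sigma_{\la,L/2}$ for $L\in\LL$ with $4\le L\le N$. Then
\[
\Sigma_{\la,N}=\sum_{L\in\LL,\ L\le N}H_{\la,L}.
\]
The shells are nonnegative, so \eqref{eq:shell} and \eqref{eq:V} give
\[
\|\Sigma_{\la,L}\|_1=\wh\Sigma_{\la,L}(0)\lesssim\int_\R\br u^{-3\alpha}\,du\lesssim1,\qquad\|\nabla\Sigma_{\la,L}\|_1\lesssim\int_{-L}^L\frac{\br u}R\,du\lesssim\frac{L^2}R.
\]
The same two bounds therefore hold for $H_{\la,L}$. For $|u|\le L$ we have $|\wh\phi(u/L)-\wh\phi(2u/L)|\lesssim|u|/L\le(|u|/L)^\delta$. Hence for $L\ge4$,
\[
\|\wh H_{\la,L}\|_\infty\lesssim L^{-\delta}\int_\R\br u^{\delta-3\alpha}\,du\lesssim L^{-\delta},
\]
and for $L=2$ this follows from the $\ell^1$ bound.

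Fix $L\in\LL$. Let $K_N:=H_{\la,L}$ if $N\ge L$ and $\mathbb D\cap[N/2,N)=\{\la\}$, and let $K_N:=0$ otherwise. We have just checked \eqref{eq:hyp} with $a=\delta$. By \eqref{eq:dom} and Lemma \ref{lem:scales},
\[
\big\|\sup_{\la\in\mathbb D}M_\la f\big\|_p\lesssim\sum_{L\in\LL}L^{-2\delta/p'}(\log L)\|f\|_p\lesssim\|f\|_p
\]
for every $p\in(1,2]$. This proves part (ii). \qed

\section{Proof of Theorem \ref{thm:erg}. Convergence of the averages}\label{sec:erg}

Inequality \eqref{eq:max} is obvious for $p=\infty$. For finite $p$, both it and its lacunary version follow from Theorem \ref{thm:max} by transference. We prove (i) and (ii) in three steps. By a coboundary we mean a function $f=g-g\circ T_j$ with $g\in L^1(X)\cap L^\infty(X)$ and $j\in\{1,2,3\}$.

\smallskip\noindent{\bf Step 1.} \emph{If $f$ is a coboundary and $\Phi\in C_c^\infty(\R^3)$, then $W_\la^\Phi(T)f\to0$ almost everywhere.}

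By \eqref{eq:W},
\[
\sup_{N/2\le\la<N}|W_\la^\Phi(T)f|\le G_N:=\sum_{k\in\Z^3}\int_{-N/2}^{N/2}\big|\wh\Phi\big(k+\tfrac uN\mathbf e\big)\big|\,|V_{N,u}^k(T)f|\,du.
\]
By \eqref{eq:L2} and \eqref{eq:k}, the terms with $k\ne0$ contribute $O_\Phi(N^{-\delta}\|g\|_{L^2(X)})$ to $\|G_N\|_{L^2(X)}$. For $k=0$ we note that $K(T)f=\big(K-K(\cdot-e_j)\big)(T)g$ for every kernel $K$. Together with \eqref{eq:L2} and \eqref{eq:V} this gives
\[
\|V_{N,u}(T)f\|_{L^2(X)}\lesssim\min\{\br u/R,\ \br u^{-3\alpha}\}\|g\|_{L^2(X)},\qquad|u|\le N.
\]
The integral of this minimum over $|u|\le R^{1/3}$ is $O(R^{-1/3})$. Over $|u|>R^{1/3}$ it is $O(R^{-\delta/3})$, by \eqref{eq:int}. Hence
\[
\|G_N\|_{L^2(X)}\lesssim_\Phi R^{-\delta/3}\|g\|_{L^2(X)}.
\]
Thus $\sum_{N\in\LL}G_N^2$ is integrable, and $G_N\to0$ almost everywhere.

\smallskip\noindent{\bf Step 2.} \emph{If $f$ is a coboundary, then $A_\la f\to0$ almost everywhere.}

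Take $\Phi^\pm$ as in \eqref{eq:sand}. Since $0\le W_\la-W_\la^{\Phi^-}\le W_\la^{\Phi^+-\Phi^-}$, almost everywhere we have
\[
|W_\la(T)f|\le|W_\la^{\Phi^-}(T)f|+\|f\|_{L^\infty(X)}\sum_{n\in\Z^3}W_\la^{\Phi^+-\Phi^-}(n).
\]
By Step 1 and \eqref{eq:mass}, $\limsup_{\la\to\infty}|W_\la(T)f|\le\kappa\eps\|f\|_{L^\infty(X)}$ almost everywhere. Now let $\eps\to0$ along a sequence and use \eqref{eq:AW}.

\smallskip\noindent{\bf Step 3.} \emph{General functions.}

Let $1<p<\infty$, and let $\mathcal E$ be the linear span of the coboundaries and of the $T$-invariant functions in $L^p(X)$. The operators $A_\la$ fix invariant functions, so by Step 2 the averages of every element of $\mathcal E$ converge almost everywhere.

The space $\mathcal E$ is dense in $L^p(X)$. Indeed, suppose that $w\in L^{p'}(X)$ and $\int fw\,d\nu=0$ for all $f\in\mathcal E$. Testing against coboundaries shows that $w$ is $T$-invariant. Then $\overline w|w|^{p'-2}$, taken to be zero where $w=0$, belongs to $\mathcal E$. Testing against this function gives $w=0$.

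Finally, let $\la$ run through all radii or through a lacunary set, and let $p$ lie in the corresponding range. For $f\in L^p(X)$ and $f_0\in\mathcal E$ the maximal inequality gives
\[
\big\|\limsup_{\la,\la'\to\infty}|A_\la f-A_{\la'}f|\big\|_{L^p(X)}\le2\big\|\sup_\la|A_\la(f-f_0)|\big\|_{L^p(X)}\lesssim\|f-f_0\|_{L^p(X)}.
\]
The right-hand side can be made arbitrarily small, which proves (ii). Since $\sup_\la|A_\la f|\in L^p(X)$, dominated convergence then gives (i). \qed

\begin{rem}\label{rem:d}
Apart from constants and normalizations, the dimension entered only as the number of factors in $V_{N,u}$. Let $d\ge3$ and $1<c<\frac{2d}{d+2}$, so that $d\alpha>1$. Replace $R^3$, $3/c$ and $3\alpha$ by $R^d$, $d/c$ and $d\alpha$, and take $\kappa=2^d\Gamma(1+1/c)^d/\Gamma(d/c)$. The same proof then gives Theorems \ref{thm:count}, \ref{thm:erg} and \ref{thm:max} for the spheres $\sum_{j=1}^d\lfloor|n_j|^c\rfloor=\la$ and $d$ commuting transformations. The range is $p'<2d\alpha=d(2-c)/c$ for all radii, and $p>1$ for lacunary radii.
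\end{rem}

\end{document}
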